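# Exponentially long paths between Kempe-equivalent colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconfiguration of graph colorings by Kempe changes. Any two $k$-colorings of a $(k-1)$-degenerate graph are joined by a sequence of Kempe changes, and Bonamy, Bousquet, Feghali and Johnson conjectured that $O(n^2)$ changes suffice. We disprove this for every $k\ge3$ by showing that the shortest sequence can have exponential length. This happens already at treewidth $k$, one above the known quadratic range, and for $k=3$ it happens in planar graphs of bounded degree. Moreover, computing the length of the shortest sequence is PSPACE-hard, even approximately. Finally, we give two positive results: a general upper bound of $4(3/2)^n$, and a quadratic bound for 2-degenerate graphs with at least four colors.

## 1 Introduction

Graph coloring is the standard model for scheduling with conflicts. In an examination timetable, for example, the vertices are exams, the colors are time slots, and two exams are adjacent if some student takes both. A timetable that is already in use is rarely replaced at once. If one exam is moved from Monday to Tuesday, then the Tuesday exams that conflict with it can be moved to Monday, and so on, until no conflict is left. A planner would like to reach any other valid timetable by a small number of such exchanges.

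Formally, a *Kempe chain* of a proper coloring is a component of the subgraph induced by two colors, and a *Kempe change* exchanges the two colors on one chain. Two $k$-colorings are *Kempe equivalent* if a sequence of Kempe changes leads from one to the other. The length of a shortest such sequence is their *Kempe distance*. Deciding equivalence is PSPACE-complete for every fixed $k\ge3$ [3], but for sparse graphs the answer is always yes. A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ earlier neighbors. Las Vergnas and Meyniel [10] proved that all $k$-colorings of a $(k-1)$-degenerate graph are equivalent. Their proof may double the length of the sequence at each vertex, and this was believed to be wasteful.

**Conjecture (Bonamy, Bousquet, Feghali and Johnson [1]).** *Any two $k$-colorings of a $(k-1)$-degenerate graph on $n$ vertices are at Kempe distance $O(n^2)$.*

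This is the Kempe counterpart of Cereceda's conjecture [6], which predicts a quadratic bound for recoloring one vertex at a time when $k\ge d+2$. Several results have pointed in its favor. Bonamy, Delecroix and Legrand-Duchesne [2] proved a bound of $O(kn^2)$ for graphs of treewidth at most $k-1$, together with further bounds under degree restrictions, and asked whether a polynomial bound holds in general. Deschamps et al. [8] obtained a polynomial bound for 5-colorings of planar graphs. Bousquet and Heinrich [5] obtained one for every fixed $d$ and $k\ge d+2$, even without Kempe changes on more than one vertex. We are not aware of any earlier superpolynomial lower bound in the setting of the conjecture.

Exponential distances are known elsewhere in reconfiguration. Kamiński, Medvedev and Milanič [9] obtained them for shortest paths, by stacking layers of constant size so that one pass through a layer forces two passes through the next. An earlier construction, by Bonsma and Cereceda [4], gives superpolynomial distances for single-vertex recoloring. Both rely on moves being blocked. In a $(k-1)$-degenerate graph no move is blocked for good, and a single Kempe change can recolor a large part of the graph.

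In this paper, we show that the doubling idea of [9] survives both difficulties. We find a small gadget whose colorings form a cycle, so that every move is possible but none is a shortcut. Stacking this gadget gives 2-degenerate graphs with two 3-colorings at distance more than $2^{n/6}$ (Section 2.1). A second stacking, which follows the back-and-forth recursion of [9] more closely, gives planar examples and examples of treewidth three (Section 2.2). There we track colors by integer heights, a device familiar from 3-recoloring [7]. We then show that the Kempe distance in 2-degenerate graphs is PSPACE-hard to compute or approximate (Section 2.3).

Except for planarity and the degree bound, these results extend to every $k\ge3$ (Section 3). Hence the conjecture fails for each such $k$, the question of [2] has a negative answer, and the treewidth hypothesis of [2] cannot be relaxed by one. Finally, we give two upper bounds (Section 4).

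## 2 Kempe reconfiguration with three colors

All colorings are proper and use the colors $0,\dots,k-1$. A *renaming* of a coloring is its composition with a permutation of the colors.

It will be convenient to allow more moves than Kempe changes. Two colorings are *close* if there are two colors such that every other color is used on the same vertices in both. For $k=3$ this says that some color has the same class in both colorings. A *walk* is a sequence of colorings in which consecutive ones are close, and its *length* is its number of steps. Every sequence of Kempe changes is a walk, and the restriction of a walk to a subgraph is a walk.

**Fact 1.** *Let $\varphi$ and $\psi$ be close colorings of a graph on $n$ vertices.*

1. *The set on which they differ is a union of Kempe chains for one pair of colors. Hence their Kempe distance is at most $n$, and it is at most 1 if this set is connected.*
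2. *Let $k=3$ and let $ab$ be an edge. Call a coloring* normal *if $a$ has color 1 and $b$ has color 2. Then the unique normal renamings of $\varphi$ and $\psi$ are close.*

*Proof.* Let $\alpha,\beta$ be the two colors. If a vertex changes from $\alpha$ to $\beta$, then all its neighbors of color $\beta$ must change too, and symmetrically. This gives the first part. It also shows that either $\psi$, or $\psi$ with $\alpha$ and $\beta$ exchanged everywhere, agrees with $\varphi$ on both $a$ and $b$. That coloring is close to $\varphi$, and the same permutation makes both normal. ∎

All our constructions are made from one gadget. The graph $X$ consists of a 5-cycle $b,p,r,q,a$ and three more vertices:

- $p'$, adjacent to $b$ and $p$;
- $q'$, adjacent to $a$ and $q$;
- $s$, adjacent to $p'$ and $q'$.

The graph $X^+$ has one further vertex $t$, adjacent to $r$ and $s$.

**Lemma 1.** *The graph $X$ has exactly six normal 3-colorings, and each extends uniquely to $X^+$. They are listed below. In both $X$ and $X^+$, two distinct ones are close if and only if their numbers are consecutive modulo 6. Consecutive ones differ on a connected subset of $X^+$.*

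| state $j$ | color 0 | color 1 (with $a$) | color 2 (with $b$) |
|---|---|---|---|
| 0 | $r,p',q'$ | $p,s$ | $q,t$ |
| 1 | $r,p',q'$ | $p,t$ | $q,s$ |
| 2 | $p,q',t$ | $r,p'$ | $q,s$ |
| 3 | $p,q,s$ | $r,p'$ | $q',t$ |
| 4 | $p,q,s$ | $p',t$ | $r,q'$ |
| 5 | $q,p',t$ | $p,s$ | $r,q'$ |

*Proof.* The vertices $p,p'$ use the colors 0 and 1, and the vertices $q,q'$ use the colors 0 and 2.

- If $r$ has color 0, then $p,q,p',q'$ are forced and $s$ has two choices.
- If $r$ has color 1, then $p$ is forced, $q$ has two choices, and each forces the rest of $X$.
- If $r$ has color 2, then $q$ is forced, $p$ has two choices, and each forces the rest of $X$.

In all six cases $r$ and $s$ have different colors, so $t$ is forced.

With or without $t$, the only equal entries within a column are in rows $0,1$ and $3,4$ (color 0), rows $2,3$ and $5,0$ (color 1), and rows $1,2$ and $4,5$ (color 2). Starting from rows $0,1$, consecutive rows differ on the paths $st$, $\ trpp'$, $\ qq'st$, $\ rt$, $\ pp'st$ and $trqq'$. ∎

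The *state* of a coloring of $X$ or $X^+$ is the number $j$ of its normal renaming. By Fact 1 and Lemma 1, each step of a walk changes the state by at most one modulo 6. In state $j$, the vertex $r$ has color $\lfloor j/2\rfloor$ and the vertex $t$ has color $2-j \bmod 3$. So while $r$ goes once around the three colors, $t$ goes around them twice.

### 2.1 Instances with exponential diameter

The graph $G^0$ consists of an edge $ab$ and an isolated vertex $r_0$. To obtain $G^m$ from $G^{m-1}$, we attach a copy of $X^+$ that uses the same edge $ab$ and has $r=r_{m-1}$. The vertex $t$ of this copy is called $r_m$. In the order $p,q,p',q',s,t$, each new vertex has two earlier neighbors. Thus $G^m$ is 2-degenerate and has $6m+3$ vertices.

**Lemma 2.** *The normal 3-colorings of $G^m$ can be listed cyclically as $\varphi_i$, $0\le i<3\cdot2^m$, so that:*

1. $\varphi_i(r_0)=\lfloor i/2^m\rfloor$;
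2. $\varphi_{i+1}(r_m)\equiv\varphi_i(r_m)+(-1)^m \pmod 3$;
3. *two distinct colorings in the list are close only if they are consecutive;*
4. *consecutive colorings are close and differ on a connected set.*

*Proof.* We use induction on $m$. For $m=0$, put $\varphi_i(r_0)=i$.

Let $\varphi_i$ be the list for $G^{m-1}$, and let $\varepsilon=(-1)^{m-1}$. If $\varphi_i(r_{m-1})=c$, then $\varphi_i$ has exactly two extensions to $G^m$, in which the new copy has state $2c$ or $2c+1$. Call them $\varphi'_{2i}$ and $\varphi'_{2i+1}$, taken in this order if $\varepsilon=1$ and in the opposite order otherwise. Property 1 follows. By property 2 for $G^{m-1}$, the state of the new copy changes by $\varepsilon$ at every step of the new list. The color of $r_m$ therefore changes by $-\varepsilon$, which is property 2.

Next, take two distinct close normal colorings of $G^m$. Their restrictions to $G^{m-1}$ are equal or consecutive. If they are equal, the colorings are $\varphi'_{2i}$ and $\varphi'_{2i+1}$ for some $i$. If they are $\varphi_i$ and $\varphi_{i+1}$, observe that $\varphi'_{2i},\dots,\varphi'_{2i+3}$ have four successive states. By Lemma 1, the colorings must be $\varphi'_{2i+1}$ and $\varphi'_{2i+2}$. This is property 3.

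Finally, $\varphi'_{2i}$ and $\varphi'_{2i+1}$ differ only in the new copy, so Lemma 1 gives property 4 for them. The colorings $\varphi'_{2i+1}$ and $\varphi'_{2i+2}$ are close on $G^{m-1}$ and on the new copy, and they differ on a connected subset of each. Both subsets contain $r_{m-1}$, so their union is connected. In both parts, the unchanged class is that of the color which $r_{m-1}$ has in neither coloring. Hence the two colorings are close. ∎

By Fact 1, a walk moves by at most one position per step in this cyclic list, and one Kempe change suffices for each such move. We obtain the following theorem.

**Theorem 1.** *For $m\ge1$, the Kempe distance between $\varphi_0$ and $\varphi_{3\cdot2^{m-1}}$ in the 2-degenerate graph $G^m$ is exactly $3\cdot2^{m-1}$. This exceeds $2^{n/6}$, where $n=6m+3$. The same lower bound holds for every walk from the first coloring to a renaming of the second.*

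### 2.2 Planar instances and instances of treewidth three

The graph $G^m$ uses the edge $ab$ at every level. We now dispense with this global reference.

A *dial* is a triple of vertices $(x,y;z)$ such that $x$ and $y$ have different colors in every 3-coloring. They need not be adjacent. The *reading* of the dial is 1 if $z$ has the color of $x$, it is 2 if $z$ has the color of $y$, and it is 0 otherwise.

Along a walk, we lift the reading to an integer *height* that changes by at most one per step. The height is unique up to adding a multiple of 3. In the same way we lift the state of a copy of $X$ to an integer $J$, unique up to adding a multiple of 6. Lemma 1 gives the following heights as functions of $J$.

| $J$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| $(a,b;r)$ | 1 | 1 | 2 | 2 | 3 | 3 | 4 | 4 |
| $(q',a;p')$ | −1 | −1 | −1 | 0 | 1 | 1 | 2 | 2 |
| $(p,r;a)$ | −1 | −1 | 0 | 1 | 1 | 1 | 2 | 2 |
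| $(p',s;a)$ | 1 | 1 | 1 | 2 | 2 | 3 | 4 | 4 |
| $(r,s;a)$ and $(q',q;t)$ | 4 | 4 | 3 | 2 | 2 | 3 | 4 | 4 |

The first four rows increase by 3 when $J$ increases by 6. The last row has period 6.

A *stage* is a copy of $X$ with a designated input dial and output dial. There are three types.

| type | input | output |
|---|---|---|
| 1 | $(a,b;r)$ | $(q',a;p')$ |
| 2 | $(p,r;a)$ | $(p',s;a)$ |
| 3 | $(a,b;r)$ | $(r,s;a)$ |

To *attach* a stage to a dial, we identify its input with that dial, in order, and add its other five vertices with their incident edges. The only edge of $X$ inside the input joins the first two vertices of the dial. We do not add it. These two vertices always have different colors, so every coloring of the new graph still gives a coloring of $X$.

The graph $H^0$ is a single stage of type 3, with all edges of $X$. We obtain $H^m$ from $H^{m-1}$ by attaching stages of types 1, 2 and 3 in turn, each to the most recent output. The graph $P^m$ is defined in the same way, except that every stage of type 3 is a copy of $X^+$ with output $(q',q;t)$. These graphs have $15m+8$ and $16m+9$ vertices, respectively.

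**Lemma 3.** *The graphs $H^m$ and $P^m$ are 2-degenerate. Moreover, $H^m$ has treewidth at most 3, and $P^m$ is planar with maximum degree at most 12.*

*Proof.* Each input consists of an edge of the 5-cycle $b,p,r,q,a$ and the opposite vertex. Order the new vertices of a stage by taking the other two vertices of this cycle, then $p',q',s$, and then $t$ if present. Each has two earlier neighbors, so both graphs are 2-degenerate.

Now add edges so that the input and the output of every stage become triangles. The resulting supergraph is obtained by gluing the augmented stages along triangles.

Such gluing does not increase the maximum treewidth of the pieces, so for $H^m$ it suffices to consider one augmented stage. Eliminate four of its vertices, each time turning the neighborhood of the eliminated vertex into a clique. Use the order $s,p,q,b$ for type 1, the order $b,q,r,q'$ for type 2, and the order $p,p',q,q'$ for type 3. Each vertex has at most three neighbors when it is eliminated, and four vertices remain. So the treewidth is at most 3.

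The graph $X$ has a plane embedding with faces $bprqa$, $\ bp'sq'a$, $\ bpp'$, $\ aqq'$ and $rpp'sq'q$. In $X^+$, the vertex $t$ lies in the last of these and creates the face $rqq'st$. In every stage of $P^m$, the input lies on the face $bprqa$, and the output lies on $bp'sq'a$ or on $rqq'st$. Both triangles can therefore be drawn as faces. Gluing plane graphs along facial triangles preserves planarity and the other faces, so $P^m$ is planar.

Finally, in $P^m$ the output of a stage of type 3 consists of new vertices. Hence each vertex lies in at most four stages, and it has degree at most 3 in each. ∎

Fix a walk. An *$(h,h')$-run* of a dial is a time interval such that, for some choice of the lift, the height is $h$ at one end and $h'$ at the other. Either end may come first. Two runs are *disjoint* if they share no step.

**Lemma 4.** *Consider three consecutive stages of types 1, 2 and 3. Every $(2,4)$-run of the first input contains two disjoint $(2,4)$-runs of the last output.*

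*Proof.* In each stage, choose the lift $J$ to match the lift of the input height. Since $J$ changes by at most one per step, it takes all intermediate values.

During a $(2,4)$-run of $(a,b;r)$ in the first stage, $J$ moves between $\{4,5\}$ and $\{8,9\}$. A subinterval with ends $J=5$ and $J=8$ is a $(0,2)$-run of the output $(q',a;p')$.

This is a $(0,2)$-run of $(p,r;a)$ in the second stage, where $J$ moves between $4$ and $\{8,9\}$. A subinterval with ends $J=4$ and $J=8$ is a $(1,4)$-run of the output $(p',s;a)$.

This is a $(1,4)$-run of $(a,b;r)$ in the third stage, where $J$ moves between $\{2,3\}$ and $\{8,9\}$. So there are three moments, in this order or the reverse, at which $J=3$, $J=5$ and $J=8$. The output has heights $4,2,4$ at these moments. ∎

**Theorem 2.** *Each of $H^m$ and $P^m$ has 3-colorings $\varphi,\psi$ such that every walk from $\varphi$ to a renaming of $\psi$ has length at least $2^{m+1}$. Hence Kempe distances $2^{\Omega(n)}$ occur in 2-degenerate graphs of treewidth three, and in 2-degenerate planar graphs of bounded degree.*

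*Proof.* Let $\varphi$ and $\psi$ give the initial stage the states 0 and 2. Such colorings exist because every later vertex has two earlier neighbors. The output of this stage has a lift with values in $\{2,3,4\}$, which equals 2 in state 0 and 4 in state 2. So the whole walk is a $(2,4)$-run of this output. By Lemma 4, the last output has $2^m$ pairwise disjoint $(2,4)$-runs, and each takes at least two steps. ∎

### 2.3 PSPACE-hardness of Min-Kempe

Given a $(k-1)$-degenerate graph, two $k$-colorings and an integer $\ell$ written in binary, the Min-Kempe problem is to decide whether the Kempe distance of the colorings is at most $\ell$. In this subsection $k=3$. We reduce from the problem of deciding whether two 3-colorings $\varphi,\psi$ of an arbitrary graph $H$ are Kempe equivalent, which is PSPACE-complete [3].

The idea is that $G^m$ can act as an edge between $a$ and $r_0$. These two vertices are not adjacent and may receive the same color, but from a suitable start this takes exponentially many steps.

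Let $\theta$ be the coloring $\varphi_{2^{m-1}}$ of $G^m$ from Lemma 2. The proof of that lemma computes it in time polynomial in $m$. We have $\theta(a)=1$ and $\theta(r_0)=0$.

We build $G$ from $H$ by replacing each edge $uv$ with a separate copy of $G^m$ in which $a=u$ and $r_0=v$. Placing $V(H)$ first in the order shows that $G$ is 2-degenerate. If $H$ has $\nu$ vertices and $\mu$ edges, then $G$ has $n=\nu+\mu(6m+1)$ vertices. For a 3-coloring $\chi$ of $H$, let $\hat\chi$ be the extension of $\chi$ that colors each copy with the unique renaming of $\theta$ agreeing with $\chi$ on $u$ and $v$.

First we show that the reduction is sound.

**Lemma 5.** *If some walk of length less than $2^{m-1}$ leads from $\hat\varphi$ to a renaming of $\hat\psi$, then $\varphi$ and $\psi$ are Kempe equivalent in $H$.*

*Proof.* Restrict the walk to the copy for an edge $uv$, and take normal renamings. By Fact 1 and Lemma 2, only colorings $\varphi_i$ with $0<i<2^m$ occur. All of them give $r_0$ the color 0, so $u$ and $v$ always have different colors.

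The restriction of the walk to $V(H)$ is therefore a walk of proper colorings of $H$. Exchanging two colors everywhere is also a step of a walk, so it can be continued to $\psi$. Now apply Fact 1. ∎

Next we show that it is complete.

**Lemma 6.** *If $\varphi$ and $\psi$ are Kempe equivalent in $H$, then $\hat\varphi$ and $\hat\psi$ are at Kempe distance at most $n3^\nu$ in $G$.*

*Proof.* A shortest sequence in $H$ has fewer than $3^\nu$ changes. Suppose one of them turns $\chi$ into $\chi'$ by exchanging $\alpha$ and $\beta$ on a chain $C$.

If an edge $uv$ of $H$ avoids $C$, then $\hat\chi$ and $\hat\chi'$ agree on its copy. If it meets $C$, then each of its ends lies in $C$ or has the third color. In that case $\hat\chi'$ is obtained on the copy by exchanging $\alpha$ and $\beta$ throughout. Thus $\hat\chi$ and $\hat\chi'$ are close, and they are at distance at most $n$ by Fact 1. ∎

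**Theorem 3.** *Min-Kempe is PSPACE-complete for $k=3$. For every $\varepsilon>0$, it is PSPACE-hard to approximate the Kempe distance between two 3-colorings of an $n$-vertex 2-degenerate graph within a factor of $2^{n^{1-\varepsilon}}$.*

*Proof.* The sequence can be guessed step by step with a binary counter, so the problem is in PSPACE by Savitch's theorem.

For hardness, assume $\varepsilon<1$, fix an integer $c\ge2/\varepsilon$, and put $m=(\nu+\mu)^c$ and $\ell=n3^\nu$. Then $n\le7m^{1+1/c}$, so $n^{1-\varepsilon}\le7m^{1-\varepsilon/2}$. Also $\nu\le\sqrt m$. For all sufficiently large $H$ we get $2^{m-1}>2^{n^{1-\varepsilon}}\ell$. By Lemmas 5 and 6, the distance between $\hat\varphi$ and $\hat\psi$ is at most $\ell$ if $\varphi$ and $\psi$ are equivalent, and at least $2^{m-1}$ otherwise. ∎

## 3 Kempe reconfiguration with more colors

Let $k\ge3$. For a graph $G$, let $G_k$ be obtained by adding a clique $Z$ of $k-3$ vertices, each adjacent to all of $G$. We extend every 3-coloring of $G$ to $G_k$ by one fixed assignment of the colors $3,\dots,k-1$ to $Z$. A Kempe change of a 3-coloring of $G$ is then a Kempe change in $G_k$. The next lemma shows that the new colors give no shortcuts.

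**Lemma 7.** *Let $\varphi,\psi$ be 3-colorings of $G$. If a walk of length $\ell$ joins their extensions in $G_k$, then a walk of length at most $\ell$ joins $\varphi$ to a renaming of $\psi$ in $G$.*

*Proof.* Consider a step with colors $\alpha,\beta$, one of which appears on a vertex of $Z$. That vertex is adjacent to all others, so there is only one Kempe chain for $\alpha,\beta$. The step therefore does nothing or is a renaming.

Delete each such step, and undo its renaming in all later colorings. In the remaining walk, $Z$ keeps its colors, so $G$ uses only the colors $0,1,2$. This walk ends in a renaming of $\psi$. ∎

If $G$ is 2-degenerate, then placing $Z$ first shows that $G_k$ is $(k-1)$-degenerate. The treewidth of $G_k$ exceeds that of $G$ by at most $k-3$. All lower bounds of Section 2 were proved for walks and up to renaming, so Lemma 7 gives our main result.

**Theorem 4.** *Let $k\ge3$ be fixed.*

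1. *For every $m\ge1$, there is a $(k-1)$-degenerate graph on $6m+k$ vertices with two $k$-colorings at Kempe distance $3\cdot2^{m-1}$.*
2. *For every $m\ge0$, there is a $(k-1)$-degenerate graph of treewidth at most $k$ on $15m+k+5$ vertices with two $k$-colorings at Kempe distance at least $2^{m+1}$.*
3. *Min-Kempe with $k$ colors is PSPACE-complete, and the distance is PSPACE-hard to approximate within $2^{n^{1-\varepsilon}}$ for every $\varepsilon>0$.*

The Wang–Swendsen–Kotecký chain [12] samples colorings by choosing two colors at random and exchanging them on a random set of their Kempe chains. Łuczak and Vigoda [11] showed, by a bottleneck argument, that it can mix slowly. On our graphs it is slow because of distance alone.

**Corollary 1.** *For every $k\ge3$, there are $(k-1)$-degenerate graphs of treewidth at most $k$ on which this chain is irreducible and has mixing time $2^{\Omega(n)}$.*

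*Proof.* Irreducibility follows from [10]. Every trajectory of the chain is a walk. So the chains started at the two colorings of Theorem 4(2) have disjoint supports after any number of steps below $2^m$. ∎

## 4 Positive results

In this section we bound the distance from above, first in general and then for 2-degenerate graphs with a spare color. Throughout, $v_1,\dots,v_n$ is a degeneracy order.

### 4.1 Arbitrary $(k-1)$-degenerate graphs

We use the lifting argument of Las Vergnas and Meyniel [10], and observe that only about half of the steps can require an extra move.

**Theorem 5.** *Any two $k$-colorings of a $(k-1)$-degenerate graph on $n$ vertices are at Kempe distance at most $4(3/2)^n$.*

*Proof.* Let $D_i$ be the largest Kempe distance in the subgraph induced by $v_1,\dots,v_i$, with $D_0=0$. Let $v=v_i$, and let $N$ be its set of earlier neighbors. Given two colorings of the first $i$ vertices, take a sequence of at most $D_{i-1}$ changes between their restrictions to the first $i-1$ vertices.

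Call a change *splitting* if it increases the number of colors on $N$. This number lies between 0 and $i-1$, and it changes by at most one per step. So at most $(D_{i-1}+i-1)/2$ changes are splitting.

We lift the changes one by one. Suppose the next one exchanges $\alpha$ and $\beta$ on a chain $C$. If $v$ has neither color, or has no neighbor in $C$, then $C$ is still a chain. Otherwise, say $v$ has color $\alpha$, so that $\alpha$ does not appear on $N$. If all vertices of $N$ with color $\beta$ lie in $C$, then $C\cup\{v\}$ is a chain, and we use it.

In the remaining case, the change is splitting, and two vertices of $N$ have color $\beta$. At most $k-2$ colors then appear on $N$. So one Kempe change gives $v$ a color other than $\alpha$ and $\beta$, after which $C$ is a chain.

One final change gives $v$ its target color. Hence $D_i\le\frac32D_{i-1}+\frac{i+1}2$. This is equivalent to $D_i+i+4\le\frac32\bigl(D_{i-1}+(i-1)+4\bigr)$, and the theorem follows. ∎

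### 4.2 2-degenerate graphs with at least four colors

For 2-degenerate graphs, the quadratic bound is known when $k\ge5$ [5]. We show that it also holds when $k=4$, so that $k=3$ is the only exception. The notion of a full color is due to Bousquet and Heinrich [5].

Call a coloring *$(i,e)$-full* if every $v_j$ with $j>i$ has color $e$ or has an earlier neighbor of color $e$.

**Lemma 8.** *Let $\varphi$ be an $(i,e)$-full coloring of a 2-degenerate graph. Let $\psi$ agree with $\varphi$ on $v_1,\dots,v_i$ and have the same class of color $e$. Then at most $n$ Kempe changes, none affecting $v_1,\dots,v_i$, turn $\varphi$ into $\psi$.*

*Proof.* We correct $v_{i+1},\dots,v_n$ in order. Suppose $v_j$ has color $\alpha$ and needs color $\beta\ne\alpha$. Neither color is $e$, and no earlier neighbor of $v_j$ has either color.

If the chain of $v_j$ for $\alpha,\beta$ contained a path from $v_j$ to an earlier vertex, then the latest vertex $w$ of this path would be internal. It would have two earlier neighbors on the path and, by fullness, a third of color $e$. This is impossible. So the Kempe change on this chain corrects $v_j$ and affects no earlier vertex. ∎

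**Theorem 6.** *For $k\ge4$, any two $k$-colorings of a 2-degenerate graph on $n$ vertices are at Kempe distance at most $4n^2+5n$.*

*Proof.* We first show that an $(i,e)$-full coloring can be made $(i,f)$-full, for any $f\ne e$, by at most $2n$ changes that do not affect $v_1,\dots,v_i$.

Each $v_j$ with $j>i$ that is not colored $e$ has at most one earlier neighbor not colored $e$. So these vertices can be colored greedily with two colors other than $e$ and $f$, and Lemma 8 reaches this coloring. Now no vertex after $v_i$ has color $f$. For $j=i+1,\dots,n$, give $v_j$ the color $f$ if none of its earlier neighbors has it. Each of these moves is a Kempe change on one vertex, and the result is $(i,f)$-full.

Every coloring is $(n,e)$-full. An $(i,f)$-full coloring in which $v_i$ has color $f$ is $(i-1,f)$-full. So $n+1$ applications of the procedure above make any coloring $(0,0)$-full, using at most $2n(n+1)$ changes.

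In a $(0,0)$-full coloring, a vertex has color 0 exactly when none of its earlier neighbors does. All such colorings therefore have the same class of color 0, and Lemma 8 joins any two of them by at most $n$ changes. ∎

## 5 Concluding remarks

We have shown that the exponential bound implicit in the theorem of Las Vergnas and Meyniel cannot be avoided. For every fixed $k\ge3$, the largest Kempe distance in an $n$-vertex $(k-1)$-degenerate graph is $\Omega(2^{n/6})$ and $O((3/2)^n)$. It would be interesting to determine the exact base. We also do not know whether 4-colorings of 3-degenerate planar graphs can be exponentially far apart.

Our constructions use the absence of a spare color in an essential way, and they do not settle Cereceda's conjecture. We leave open whether $O(n^2)$ Kempe changes suffice for all $d$-degenerate graphs when $k\ge d+2$. Theorem 6 confirms this for $d=2$.
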